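# Heisenberg Group + Dual Numbers = One Model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012 Kisil obtained classical mechanics from a noncommutative representation of the Heisenberg group whose central character takes values in dual numbers. The Stone–von Neumann theorem does not cover such characters, so it does not say how typical this example is.

We treat all unitary representations of polynomial growth with this character. Each yields the Hamilton equation, and the growth rate decides uniqueness. At linear growth, which is the least possible, every representation is approximately contained in a multiple of Kisil's. This fails at every faster rate. Growth $M(R)$ forces all states to have phase-space densities exactly when $\int^\infty M^2R^{-5}dR<\infty$. It excludes point masses exactly when $\int^\infty M^{-2}R^{3}dR=\infty$.

> …classical mechanics may be regarded as the limiting case of quantum mechanics when $\hbar$ tends to zero.
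>
> P.A.M. Dirac, *The Principles of Quantum Mechanics*

To found a theory on a commutation relation, we need to know its representations. In quantum mechanics the Stone–von Neumann theorem [9, § 1.5] supplies them: a unitary representation of the Heisenberg group with a given non-trivial central character is a multiple of the Schrödinger representation.

Kisil [13, § 4] showed that the limit in the epigraph can be avoided. He kept $\hbar\ne0$, built the central character from a unit $\varepsilon$ with $\varepsilon^2=0$, and gave one representation in which the commutator is the Poisson bracket. He also noted that it lies outside the Stone–von Neumann theorem. His longer accounts [14, 15] develop the same explicit construction.

The closest general results belong to deformation quantisation, because Kisil's representation is Moyal multiplication cut off after first order. Bursztyn and Waldmann [8, § 3.1] proved that a smooth Hermitian vector bundle has a unique deformation. A similar result holds for surjective submersions, with deformations by differential operators [6]. In the algebraic setting, deformable modules have coisotropic support [10], and deformations of bundles are studied in [2, 3, 17]. All these works start from smooth or algebraic data. An approximate Stone–von Neumann theorem is known for Heisenberg groups over rings [4], but its characters are complex.

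We assume no smoothness, finite rank or locality, and ask what the group law itself enforces. To our knowledge, the three thresholds found below are new.

## 1. "Uniqueness" over Dual Numbers

Fix $n\ge1$ and $\hbar>0$, and put $d=2n$. Write $z=(q,p)$ and $v=(x,y)$ for points of $\mathbb R^d$, and set
$$
J(x,y)=(-y,x),\quad \omega(v,w)=Jv\cdot w,\quad \{f,g\}=\omega(\nabla f,\nabla g),\quad e_v(z)=e^{iv\cdot z},\quad \partial_v=v\cdot\nabla .
$$
The Heisenberg group has the law $(s,v)(s',w)=(s+s'+\frac12\omega(v,w),v+w)$.

Let $D$ be a dense subspace of a separable complex Hilbert space $\mathcal H$. Inner products are linear in the first argument. We equip $D\oplus\varepsilon\mathcal H$ with
$$
\langle \psi+\varepsilon\psi',\phi+\varepsilon\phi'\rangle=\langle\psi,\phi\rangle+\varepsilon\big(\langle\psi',\phi\rangle+\langle\psi,\phi'\rangle\big).\tag{1}
$$
A *model* is a representation on this space which preserves (1) and has the form
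$$
\rho(s,v)=(1-i\varepsilon\hbar s)\big(U(v)+\varepsilon W(v)\big).
$$
Here $U$ is a strongly continuous unitary representation of $\mathbb R^d$ leaving $D$ invariant. The maps $W(v):D\to\mathcal H$ are linear, and $W(v)\psi$ is continuous in $v$. Preservation of (1) means that $c(v)=U(-v)W(v)$ is skew-symmetric on $D$. The group law means that
$$
c(v+w)=U(-w)c(v)U(w)+c(w)+\tfrac{i\hbar}2\omega(v,w).\tag{2}
$$

By the spectral theorem, $U(v)=\int e_v\,dE$. We write $f(Z)=\int f\,dE$. The measure $\mu_\psi=\langle E(\cdot)\psi,\psi\rangle$ is the phase-space distribution of the state $\psi$.

The *standard model* $\rho_0$ has $\mathcal H=L^2(\mathbb R^d)$, the Sobolev space $H^1$ as $D$, and
$$
U_0(v)f=e_vf,\qquad W_0(v)f=-\tfrac\hbar2e_v\,\partial_{Jv}f.\tag{3}
$$
This is the representation of [13, § 4], with his $\varepsilon h$ replaced by $-i\varepsilon\hbar$ and his $-2\pi(q,p)$ by $z$. We use the same symbols for its multiple on $\mathcal K=L^2(\mathbb R^d;\ell^2)$.

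Unconditional uniqueness is false. The truncated Schrödinger representation on $L^2(\mathbb R^n)$ has $U(v)=e^{ix\cdot q}$ and $c(v)=\hbar(\partial_y+\frac i2x\cdot y)$. It satisfies (2), and its states live on the plane $p=0$. Its nilpotent part is quadratic in $v$, whereas that of (3) is linear. This suggests sorting models by growth.

A *rate* is a positive function $M$ on $[1,\infty)$ such that $M(R)/R$ is non-decreasing and $M(2R)\le2^NM(R)$ for some integer $N$. It follows that $M(\lambda R)\le(2\lambda)^NM(R)$ for $\lambda\ge1$. A model has *growth $M$* if
$$
\|W(v)\psi\|\le C_\psi M(1+|v|)\qquad\text{for all }\psi\in D,\ v\in\mathbb R^d.
$$

For a sequence $\psi_1,\psi_2,\ldots\in D$ with dense span, let $D_0$ be the span of all $U(v)\psi_j$. We call the model *approximately standard* if for every such sequence there are:

- an isometry $V:\mathcal H\to\mathcal K$ with $VU(v)=U_0(v)V$ and $VD_0\subset H^1$;
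- linear maps $L_k:D_0\to\mathcal K$ such that each $V+\varepsilon L_k$ preserves (1) and
$$
\rho_0(s,v)(V+\varepsilon L_k)-(V+\varepsilon L_k)\rho(s,v)\longrightarrow0\tag{4}
$$
in norm on each vector of $D_0\oplus\varepsilon\mathcal H$, locally uniformly in $(s,v)$.

**Theorem.** *Let $M$ be a rate. In every model of growth $M$ the commutator of Schwartz observables is $i\varepsilon\hbar$ times their Poisson bracket. Moreover:*

**A.** *All models of growth $M$ are approximately standard if and only if $M(R)=O(R)$. Even then, the limit (4) cannot in general be replaced by an equality.*

**B.** *All measures $\mu_\psi$ in all models of growth $M$ are absolutely continuous if and only if*
$$
\int_1^\infty\Big(\frac{M(R)}{R^2}\Big)^2\frac{dR}R<\infty .
$$

**C.** *All measures $\mu_\psi$ in all models of growth $M$ are free of atoms if and only if*
$$
\int_1^\infty\Big(\frac{R^2}{M(R)}\Big)^2\frac{dR}R=\infty .
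$$

Sections 2–4 prove the positive statements. Section 5 constructs the models which show that the conditions are necessary.

## 2. Hamilton Equation in Every Model

For a Schwartz function $f=\int\hat f(v)e_v\,dv$, the Weyl recipe gives an operator on $D$:
$$
\mathring f=\int\hat f(v)\rho(0,v)\,dv=f(Z)+\varepsilon W_f,\qquad W_f=\int\hat f(v)W(v)\,dv.
$$
The integrals converge on each vector, since the growth is polynomial. For $\psi,\phi\in D$, unitarity and the group law give
$$
\langle\rho(0,v)\psi,\rho(0,w)\phi\rangle=\big(1-\tfrac{i\varepsilon\hbar}2\omega(v,w)\big)\langle\rho(0,v-w)\psi,\phi\rangle .
$$
Multiply by $\hat f(v)\overline{\hat g(w)}$ and integrate. Since $\{\bar e_w,e_v\}=-\omega(v,w)e_{v-w}$, the coefficient of $\varepsilon$ is
$$
\langle W_f\psi,g(Z)\phi\rangle+\langle f(Z)\psi,W_g\phi\rangle=\langle W_{\bar gf}\psi,\phi\rangle+\tfrac{i\hbar}2\langle\{\bar g,f\}(Z)\psi,\phi\rangle.\tag{5}
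$$
Take $f$ and $g$ real, interchange them and subtract:
$$
\langle\mathring f\psi,\mathring g\phi\rangle-\langle\mathring g\psi,\mathring f\phi\rangle=i\varepsilon\hbar\langle\{g,f\}(Z)\psi,\phi\rangle.\tag{6}
$$
Real observables give symmetric operators, so the left side is the commutator $[\mathring g,\mathring f]$, understood as a form on $D$.

Thus the Heisenberg equation $i\varepsilon\hbar\,d\mathring f/dt=[\mathring f,\mathring H]$ says exactly that $df/dt=\{f,H\}$ on the support of $E$. This is the familiar first-order Moyal calculation, and it uses no special feature of (3). The same identity (5) also restricts the states, as we show next.

## 3. Liouville Measure from Wave Packets

An exact weak Weyl relation is known to force absolutely continuous spectrum [16]. We have only a growth bound, and we exploit it by testing (5) on two wave packets with opposite frequencies.

Let $\gamma_t$ be the centred Gaussian probability density with covariance $tI$. Fix $\psi\in D$ and put $m_t=\gamma_t*\mu_\psi$. For $a,u\in\mathbb R^d$ define
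$$
F_\pm(z)=e_{\pm u}(z)\,\varphi(z-a),\qquad\varphi=\sqrt{\gamma_t}.
$$
Then $|F_+|^2=|F_-|^2$ and $\{\bar F_\pm,F_\pm\}=\mp i(\partial_{Ju}\gamma_t)(z-a)$. Apply (5) with $\phi=\psi$, first for $f=g=F_+$ and then for $f=g=F_-$. The term $W_{|F_\pm|^2}$ cancels on subtraction, leaving
$$
\hbar\,\partial_{Ju}m_t(a)=2\operatorname{Re}\langle W_{F_-}\psi,F_-(Z)\psi\rangle-2\operatorname{Re}\langle W_{F_+}\psi,F_+(Z)\psi\rangle.\tag{7}
$$

We have $\|F_\pm(Z)\psi\|^2=m_t(a)$ and
$$
W_{F_\pm}\psi=\int\hat\varphi(v)e^{-iv\cdot a}\,W(v\pm u)\psi\,dv.
$$
As $(2\pi)^d|\hat\varphi|^2=\gamma_{1/(4t)}$, the Plancherel theorem in the variable $a$ gives
$$
\int\|W_{F_\pm}\psi\|^2da=\int\|W(v\pm u)\psi\|^2\gamma_{1/(4t)}(v)\,dv=:\Omega_t(\pm u)^2.\tag{8}
$$
Divide (7) by $2\sqrt{m_t(a)}$, apply the Cauchy–Schwarz inequality and take $L^2$ norms. This gives our basic estimate:
$$
\hbar\,\|\partial_{Ju}\sqrt{m_t}\|_2\le\Omega_t(u)+\Omega_t(-u).\tag{9}
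$$

**Densities.** Let $t=R^{-2}\le1$, and let $u$ run through the coordinate vectors of length $R$. The doubling of $M$ gives $\Omega_t(\pm u)\le CM(R)$. Hence $\|\nabla\sqrt{m_t}\|_2\le CM(R)/R$.

We use a variant of de Bruijn's identity [19]. Let $\Phi(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda$. The function $m_t$ solves $\partial_tm_t=\frac12\Delta m_t$, and it is bounded and integrable together with all its derivatives. Therefore
$$
-\frac d{dt}\int\Phi(m_t)=\frac12\int\frac{|\nabla m_t|^2}{1+m_t}\le2\|\nabla\sqrt{m_t}\|_2^2 .
$$
Integration in $t$ yields
$$
\sup_{0<t\le1}\int\Phi(m_t)\le\int\Phi(m_1)+C\int_1^\infty M(R)^2R^{-5}dR.
$$
If the last integral is finite, the functions $m_t$ are uniformly integrable, because $\Phi$ is superlinear. Their weak limit $\mu_\psi$ then has a density $m$. This proves sufficiency in **B**.

**Least growth.** Suppose that $\Lambda=\limsup_{|v|\to\infty}\|W(v)\psi\|/|v|$ is finite. The preceding argument involved only the vector $\psi$, so $m$ exists. Divide (9) by $|u|$ and send $u$ to infinity along a ray, using dominated convergence in (8). Then let $t\to0$, so that $\sqrt{m_t}\to\sqrt m$ in $L^2$. We obtain
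$$
\limsup_{|v|\to\infty}\frac{\|W(v)\psi\|}{|v|}\ \ge\ \frac\hbar2\max_{|u|=1}\|\partial_u\sqrt m\|_2 .\tag{10}
$$
The right side is positive unless $\psi=0$. Equality holds in the standard model for every $\psi\ge0$. Thus *no model grows sublinearly, and Kisil's model realises each density at the least possible slope.*

**Point masses.** Suppose that $\mu_\psi$ has an atom at $a$. Put
$$
f_R(z)=R(z-a)_1e^{-R^2|z-a|^2},\qquad g_R(z)=R(z-a)_{n+1}e^{-R^2|z-a|^2}.
$$
Scaling and doubling give $\|W_{f_R}\psi\|+\|W_{g_R}\psi\|\le CM(R)$. The functions $R^{-2}\{f_R,g_R\}$ converge boundedly to the indicator of $\{a\}$. Hence (6) implies, for large $R$,
$$
\Big(\frac{R^2}{M(R)}\Big)^2\le C\int(f_R^2+g_R^2)\,d\mu_\psi .
$$
For every $z$ we have $\int_0^\infty(f_R^2+g_R^2)\,dR/R\le\int_0^\infty\lambda e^{-2\lambda^2}d\lambda$. So the integral in **C** converges. This proves sufficiency in **C**.

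Both conclusions about $\mu_\psi$ extend from $D$ to $\mathcal H$ by density.

## 4. Uniqueness at Linear Growth

Let $M(R)=O(R)$, and let $\psi_j\in D$ have dense span. Rescale these vectors so that $\sum_j(\|\psi_j\|^2+C_{\psi_j}^2)<\infty$. Denote by $\xi_j$ the standard basis of $\ell^2$, and by HS the Hilbert–Schmidt class.

**The isometry.** By Section 3, the matrix measure $\langle E(\cdot)\psi_i,\psi_j\rangle$ has a density $\langle G(z)\xi_i,\xi_j\rangle$. Here $G(z)\ge0$, and $G$ is integrable in trace norm. Put $S=G^{1/2}$ and define
$$
V\big(f(Z)\psi_j\big)=f\,S\xi_j
$$
for bounded Borel $f$. This preserves inner products, so it extends to an isometry intertwining $U$ and $U_0$. A vector $h\in\mathcal K$ is orthogonal to its range exactly when $Sh=0$. Thus $VV^*$ is multiplication by the range projection $P(z)$ of $S(z)$.

We claim that $S\in H^1(\mathbb R^d;\mathrm{HS})$. The estimate of the square root is in the spirit of Araki and Yamagami [1]. Put $G_t=\gamma_t*G$, and define HS operators by $X_\pm\xi_j=F_\pm(Z)\psi_j$ and $B_\pm\xi_j=W_{F_\pm}\psi_j$. The polarised form of (7) is
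$$
\hbar\,\partial_{Ju}G_t=X_-^*B_-+B_-^*X_--X_+^*B_+-B_+^*X_+ .
$$
Since $X_\pm^*X_\pm=G_t(a)$, polar decomposition turns this into
$$
\hbar\,\partial_{Ju}G_t=G_t^{1/2}B+B^*G_t^{1/2},\qquad\|B\|_{\rm HS}\le\|B_+\|_{\rm HS}+\|B_-\|_{\rm HS}.
$$

For $\kappa>0$ the function $S_{t,\kappa}=(G_t+\kappa^2)^{1/2}-\kappa$ is smooth. Differentiate the identity $(S_{t,\kappa}+\kappa)^2=G_t+\kappa^2$. In an eigenbasis of $G_t(a)$, with eigenvalues $\lambda_i$, we find
$$
\hbar\,(\partial_{Ju}S_{t,\kappa})_{ij}=\frac{\sqrt{\lambda_i}\,B_{ij}+\sqrt{\lambda_j}\,\overline{B_{ji}}}{\sqrt{\lambda_i+\kappa^2}+\sqrt{\lambda_j+\kappa^2}} .
$$
Hence $\hbar\|\partial_{Ju}S_{t,\kappa}\|_{\rm HS}\le2\|B\|_{\rm HS}$. Take $|u|=t^{-1/2}\ge1$ and sum (8) over the vectors $\psi_j$. This bounds $\nabla S_{t,\kappa}$ in $L^2(\mathbb R^d;\mathrm{HS})$, uniformly in $t\le1$ and $\kappa$.

In that space $S_{t,\kappa}\to G_t^{1/2}$ as $\kappa\to0$, by dominated convergence. Also $G_t^{1/2}\to S$ as $t\to0$, by the Powers–Størmer inequality $\|G_t^{1/2}-G^{1/2}\|_{\rm HS}^2\le\operatorname{tr}|G_t-G|$ [18]. The claim follows, and so $VD_0\subset H^1$.

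**The remaining cocycle.** Let $\mathcal L$ be the real vector space of linear maps $L:D_0\to\mathcal K$ with $V^*L$ skew-symmetric. These are exactly the maps for which $V+\varepsilon L$ preserves (1). Put
$$
\Gamma(v)=-\tfrac\hbar2\partial_{Jv}V-Vc(v)\in\mathcal L .
$$
The scalar terms of (2) for the two models cancel, so $\Gamma$ is a cocycle:
$$
\Gamma(v+w)=U_0(-w)\Gamma(v)U(w)+\Gamma(w).\tag{11}
$$
It satisfies $\sum_j\|\Gamma(v)\psi_j\|^2\le C(1+|v|)^2$. The difference in (4) equals $\varepsilon U_0(v)\big(\Gamma(v)-\delta L_k(v)\big)$, where
$$
\delta L(v)=U_0(-v)LU(v)-L.
$$

Give cocycles the metrisable topology of locally uniform norm convergence on each $\psi_j$. By (11),
$$
\Gamma(v)U(w)\psi_j=U_0(w)\big(\Gamma(v+w)-\Gamma(w)\big)\psi_j,\tag{12}
$$
and the same holds for any cocycle. So this convergence extends to all of $D_0$. Let $\mathcal B$ be the closure of the real subspace $\delta\mathcal L$. We must show that $\Gamma\in\mathcal B$.

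**Reduction to a linear cocycle.** We average, as is usual in the cohomology of abelian groups [11]. For $L_R=-\int\gamma_{R^2}(w)\Gamma(w)\,dw\in\mathcal L$, identity (11) gives
$$
\Gamma(v)-\delta L_R(v)=\int\big(\gamma_{R^2}(w-v)-\gamma_{R^2}(w)\big)\Gamma(w)\,dw .
$$
By Taylor's formula, its value on $\psi_j$ is $\sum_lv_l\,h^R_{lj}+O(1/R)$, locally uniformly in $v$, where
$$
h^R_{lj}=-\int\partial_l\gamma_{R^2}(w)\,\Gamma(w)\psi_j\,dw .
$$
Linear growth bounds $\sum_{l,j}\|h^R_{lj}\|^2$ uniformly in $R\ge1$. By weak compactness and Mazur's lemma, suitable convex combinations of these families, with $R\to\infty$, converge in norm.

The same combinations of $\Gamma-\delta L_R$ converge to a cocycle $A$. We have $\Gamma-A\in\mathcal B$, and $A(v)\psi_j$ is linear in $v$. Formula (12) for $A$ now shows that $A(v)=\sum_lv_lA_l$, where each $A_l\in\mathcal L$ intertwines $U$ and $U_0$.

**Removal of the linear cocycle.** Fix $l$ and consider the bounded self-adjoint operator $K_r=r\sin(-i\partial_l/r)$ on $\mathcal K$. The operator $U_0(-v)K_rU_0(v)-K_r$ is the Fourier multiplier
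$$
r\sin\frac{\zeta_l+v_l}r-r\sin\frac{\zeta_l}r .
$$
It is bounded by $|v_l|$. As $r\to\infty$ it tends strongly to $v_l$, locally uniformly in $v$. This has two consequences.

- The choice $L=(1-P)K_r(1-P)A_l$ has $V^*L=0$. It shows that $v_l(1-P)A_l\in\mathcal B$.
- Let $\Theta(z)$ be a bounded measurable field of skew-adjoint operators. The choice $L=\frac12(K_r\Theta+\Theta K_r)V$ shows that $v_l\Theta V\in\mathcal B$.

It remains to approximate $PA_l$ by maps $\Theta V$. Define $Y\in L^2(\mathbb R^d;\mathrm{HS})$ by $Y\xi_j=PA_l\psi_j$. Test the skew-symmetry of $V^*A_l$ on $U(v)\psi_i$ and $\psi_j$. Uniqueness of the Fourier transform gives
$$
SY+Y^*S=0\quad\text{almost everywhere.}
$$
In particular $SY(1-P)=0$, and so $Y=PYP$.

Let $P_\kappa(z)$ be the spectral projection of $S(z)$ for $(\kappa,\infty)$, replaced by zero where $\|Y(z)\|>1/\kappa$. The field $\Theta_\kappa=P_\kappa YS^{-1}P_\kappa$ is skew-adjoint and bounded by $\kappa^{-2}$. By dominated convergence,
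$$
\Theta_\kappa V\psi_j=P_\kappa YP_\kappa\xi_j\longrightarrow PA_l\psi_j\qquad(\kappa\to0).
$$
Hence $A\in\mathcal B$ and $\Gamma\in\mathcal B$. We conclude that *every model of linear growth is approximately standard.*

**The limit is needed.** Let $f=(f_j)\in H^1$ and $h\in\mathcal K$. Integration by parts shows that the $\varepsilon$-part of $\langle\rho_0(0,v)(f+\varepsilon h),f+\varepsilon h\rangle$ is
$$
\int e_v\Big(2\operatorname{Re}\langle h,f\rangle_{\ell^2}+\frac{i\hbar}2\sum_j\{f_j,\bar f_j\}\Big)dz .
$$
It vanishes at infinity by the Riemann–Lebesgue lemma.

On the other hand, $W(v)=W_0(v)+iv_1\operatorname{sgn}(z_1)e_v$ defines a model of linear growth on $H^1(\mathbb R^d)$. For $\psi=\sqrt{\gamma_1}$ and $v=(\tau,0,\ldots,0)$,
$$
\langle W(v)\psi,\psi\rangle=-\frac{2\tau}{\sqrt{2\pi}}\int_0^\infty\sin(\tau\lambda)\,e^{-\lambda^2/2}d\lambda\longrightarrow-\frac2{\sqrt{2\pi}}\qquad(\tau\to\infty).
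$$
So this model has no exact isometric embedding into a multiple of $\rho_0$.

## 5. Non-Standard Classical Mechanics

Let $\mu$ be a Radon measure on $\mathbb R^d$. Let $D$ be a space of smooth functions, embedded densely in $\mathcal H=L^2(\mu)$. Assume that $D$ is stable under derivatives and under multiplication by each $e_v$. Consider the Hermitian form
$$
\beta(f,g)=\frac{i\hbar}2\int\{\bar g,f\}\,d\mu .
$$
The operators (3) preserve $\langle f,g\rangle+\varepsilon\beta(f,g)$, which is a first-order version of the GNS product of [7]. Our task is to straighten this product into (1) while controlling the growth.

Suppose that $T:D\to\mathcal H$ is linear, that $T(e_vf)$ is continuous in $v$, and that
$$
\beta(f,g)=\langle Tf,g\rangle+\langle f,Tg\rangle\qquad(f,g\in D).\tag{13}
$$
Then the formulae
$$
U(v)f=e_vf,\qquad W(v)f=-\tfrac\hbar2e_v\partial_{Jv}f+T(e_vf)-e_vTf\tag{14}
$$
define a model. Indeed, the terms with $T$ cancel from (2). Skew-symmetry of $c(v)$ follows from (13) and the direct calculation
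$$
\beta(e_vf,e_vg)-\beta(f,g)=\frac\hbar2\int\partial_{Jv}(f\bar g)\,d\mu .
$$
The model has growth $M$ as soon as $\|T(e_vf)\|\le C_fM(1+|v|)$.

We solve (13) by a splitting of paraproduct type [5]. Take smoothing maps $\Pi_k$ on $\mathcal H$, with $\Pi_{-1}=0$, such that $\beta(\Pi_kf,\Pi_kg)\to\beta(f,g)$ on $D$. Put
$$
\langle Tf,g\rangle=\frac12\sum_{k\ge0}\beta\big((\Pi_k-\Pi_{k-1})f,\,(\Pi_k+\Pi_{k-1})g\big).\tag{15}
$$
If this is a bounded functional of $g\in\mathcal H$, it defines $Tf$. The right side of (13) then telescopes to $\beta(f,g)$. We make two choices of $\mu$.

**Riesz products.** For $0\le\alpha_k\le\frac12$ set
$$
r_k(z)=\prod_{j=1}^k\big(1+\alpha_j\cos(4^jz_1)\big),\qquad\eta_k=\sum_{j=1}^k\alpha_j4^j .
$$
Let $\mu$ be the vague limit of $r_k\,dz$. By Zygmund's theorem [20, Ch. V, § 7], this limit is singular when $\sum\alpha_k^2=\infty$.

Let $\mathcal V_k$ consist of the functions in $L^2(dz)$ with frequencies in the ball of radius $4^k$, and put $D=\bigcup_k\mathcal V_k$. For $l>k$, all frequencies of $r_l-r_k$ exceed $2\cdot4^k$ in modulus. Therefore
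$$
\int f\bar g\,d\mu=\int f\bar g\,r_k\,dz\qquad(f,g\in\mathcal V_k).\tag{16}
$$
To justify the limit $l\to\infty$, note that the integrable function $f\bar g$ equals its convolution with a Schwartz function. Its suprema over the period cubes are thus summable, and each cube has the same mass for every $r_l$.

By (16), each $\mathcal V_k$ embeds as a closed subspace of $L^2(\mu)$. Their union is dense, because band-limited functions are dense in the Schwartz space. Let $\Pi_k$ be the orthogonal projection onto $\mathcal V_k$ in $L^2(\mu)$.

The logarithmic derivative of the $j$-th factor of $r_k$ is at most $2\alpha_j4^j\le4^j$ in modulus. Hence $|\nabla r_k|\le2\eta_kr_k$. We also have
$$
r_k(z)\le C(1+4^k|z-z'|)\,r_k(z').
$$
Indeed, the factors with $4^j|z-z'|\le1$ together contribute at most $e^{4/3}$ to the ratio $r_k(z)/r_k(z')$. There are at most $1+\log_4^+(4^k|z-z'|)$ other factors, and each contributes at most $3$.

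For $f\in\mathcal V_k$ write $f=f*\theta_k$, where $\theta_k(z)=4^{kd}\theta(4^kz)$ for a fixed Schwartz function $\theta$. The last bound and Young's inequality give $\|\nabla f\|\le C4^k\|f\|$ in $L^2(\mu)$. By (16) and integration by parts,
$$
|\beta(f,g)|=\frac\hbar2\Big|\int\bar g\,\{f,r_k\}\,dz\Big|\le C4^k\eta_k\|f\|\,\|g\|\qquad(f,g\in\mathcal V_k).
$$
For $f\in\mathcal V_k$ the series (15) stops at $k$, and so $\|Tf\|\le C4^k\eta_k\|f\|$. In particular, $T(e_vf)$ is continuous in $v$.

If $f\in\mathcal V_{k_0}$, then $e_vf\in\mathcal V_k$ for some $k$ with $4^k\le4(4^{k_0}+|v|)$. Consequently (14) has growth $M$ whenever
$$
\eta_k\le b_k:=4^{-k}M(4^k)\quad\text{for all }k.\tag{17}
$$

Suppose that the integral in **B** diverges, that is, $(4^{-k}b_k)\notin\ell^2$. Take $\alpha_k=\min\big(\frac12,\,4^{-k}(b_k-b_{k-1})\big)$. Then (17) holds. Moreover,
$$
4^{-k}b_k=4^{-k}b_0+\sum_{j=1}^k4^{j-k}\cdot4^{-j}(b_j-b_{j-1}).
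$$
If $(\alpha_k)$ were in $\ell^2$, the minimum would eventually equal its second argument, and this convolution would lie in $\ell^2$. So $\sum\alpha_k^2=\infty$, and *every state of the model is singular*. This completes **B**.

Suppose next that $M(R)/R$ is unbounded. Take $\alpha_k=4^{-k}$ on an infinite set of indices, sparse enough for (17), and $\alpha_k=0$ elsewhere. Now $\mu=r(z_1)\,dz$ with $r$ positive and continuous. The Fourier coefficient of $r$ at $4^k$ is $\alpha_k/2$. By the Riemann–Lebesgue lemma, $r'$ is not integrable over a period.

Choose $\psi\in D$ without zeros on $[-4,4]^d$. An intertwining isometry $V$ must satisfy $|V\psi|^2=|\psi|^2r$. If $V\psi$ were in $H^1$, this function would have an integrable gradient, and $r'$ would be integrable over a period. Hence *the model is not approximately standard*. This completes **A**.

**A point mass.** Suppose that the integral in **C** converges. The numbers $\nu_k=(4^k/M(2^k))^2$ are then summable, and $\nu_k\le4\nu_{k-1}$. Take $D=C_c^\infty(\mathbb R^d)$ and
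$$
\mu=\delta_0+m\,dz,\qquad m(z)=1+\sum_{k\ge0}\nu_k2^{kd}\,\mathbf 1_{|z|\le2^{-k}} .
$$
This measure satisfies
$$
2^{kd}\mu\big(B(z,2^{-k})\big)\le C\,m(z)/\nu_k .\tag{18}
$$
For $|z|\le2^{1-k}$, the mass of the ball is bounded, while $\nu_k2^{kd}\le Cm(z)$. For larger $|z|$ the ball misses the origin, and the density on it is at most $m(z/2)\le Cm(z)$. As the $\nu_k$ are bounded, (18) follows in both cases.

Choose a smooth function $\chi$ supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\ldots,N$. Let $\Pi_k$ be convolution with $2^{kd}\chi(2^kz)$ with respect to Lebesgue measure. The Cauchy–Schwarz inequality gives
$$
|\nabla\Pi_kg(z)|^2\le C4^k2^{kd}\int_{B(z,2^{-k})}|g(z')|^2dz'.
$$
Integrate against $\mu$ and use (18). In the norm of $L^2(\mu)$ we get
$$
\|\nabla\Pi_kg\|\le C2^k\nu_k^{-1/2}\|g\|=C2^{-k}M(2^k)\|g\|.
$$

Let $f\in D$ and $R=1+|v|$. The functions $(\Pi_k-\Pi_{k-1})(e_vf)$ are supported in one compact set. By Taylor's formula and the vanishing moments, their gradients are bounded by $C_f2^k\min\big(1,(R/2^k)^{N+1}\big)$. Hence (15) converges, and
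$$
\|T(e_vf)\|\le C_f\sum_{k\ge0}M(2^k)\min\big(1,(R/2^k)^{N+1}\big)\le C'_fM(R).
$$
The last step uses $M(2^k)\le(2^k/R)M(R)$ for $2^k\le R$, and doubling for $2^k>R$. The series converges locally uniformly in $v$, which gives continuity.

We have obtained a model of growth $M$ in which $\mu_f(\{0\})=|f(0)|^2$. *The indicator of the origin is a normalised joint eigenvector of $U$.* This completes **C** and the proof of the theorem.

## 6. Discussion

The preceding sections lead to the following conclusions.

1. The Hamilton equation of [13] depends only on the dual-number character. It holds in every model of polynomial growth.
2. Kisil's model is extremal by (10). The densities $m$ which occur at linear growth are exactly those with $\sqrt m\in H^1$, that is, with finite Fisher information.
3. At linear growth there is a Stone–von Neumann theorem, exact modulo $\varepsilon$ and approximate in the $\varepsilon$-part. The rate cannot be raised and the approximation cannot be dropped.
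4. The Liouville measure class survives almost up to quadratic growth. If $M(R)=R^2(\log R)^\alpha$ for large $R$, densities are forced exactly when $\alpha<-\frac12$. A square-integral condition of this shape is familiar from the theory of smooth singular measures [12].
5. Points of phase space can carry positive probability although $\hbar\neq0$ and the observables do not commute. On the same scale this becomes possible exactly when $\alpha>\frac12$. It never happens in the standard model.

We have not classified the individual models of superlinear growth. The question in the title has the following answer:

> Heisenberg group + dual numbers + linear growth = parts of one model, up to multiplicity and approximation.
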